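\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\title{Degree spectra on $(\omega,<)$ are universal for analytic quasi-orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Q}{\mathrel{Q}}
\DeclareMathOperator{\DgSp}{DgSp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem*{compcor}{Corollary \ref{cor:computable}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

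\maketitle

\begin{abstract}
Damaj and Harrison-Trainor found relations on $(\omega,<)$ whose degree spectra on a cone lie strictly between the c.e.\ degrees and the $\Delta^0_2$ degrees. They obtained $\aleph_1$ such spectra and conjectured that incomparable ones exist. We prove that every analytic quasi-order reduces continuously to inclusion between these intermediate spectra. Hence there are continuum many pairwise incomparable ones, every partial order of size at most $\aleph_1$ embeds into them, and they cannot be classified by countable structures. For each countable $\alpha>\omega$, this already happens among the spectra that contain all $\beta$-c.e.\ degrees for $\beta<\alpha$ and omit an $\alpha$-c.e.\ degree. The relations used are permutations with finite cycles.
\end{abstract}

\section{Introduction}

A relation that is computable on the standard copy of $(\omega,<)$ may be non-computable on another computable copy. Harizanov's notion of degree spectrum records the degrees that arise in this way.

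\begin{definition}
Let $R$ be a relation on $(\omega,<)$. For a copy $\cA$ of $(\omega,<)$, let $R^{\cA}$ be the image of $R$ under the unique isomorphism. The \emph{degree spectrum} $\DgSp(R)$ consists of the Turing degrees of the $R^{\cA}$ with $\cA$ computable.
\end{definition}

Three spectra appear at once. The order has only the computable degree, the successor relation has the c.e.\ degrees, and the set of even numbers has the $\Delta^0_2$ degrees. Following work of Downey, Khoussainov, Miller, and Yu \cite{DMKY}, Wright \cite{W} proved that every non-trivial spectrum of a computable relation lies between the last two, and asked whether one can lie strictly between them. Call such a spectrum \emph{intermediate}. Bazhenov, Kaloci\'nski, and Wroc\l awski \cite{BKW} built one by a priority argument, but their example stops being intermediate relative to strong enough oracles.

To isolate the behaviour that comes from the structure of a relation, one compares spectra \emph{on a cone}, that is, relative to all sufficiently strong oracles. This was proposed by Montalb\'an and developed by Harrison-Trainor \cite{HT}, who found two incomparable spectra on a cone, on a structure other than $(\omega,<)$. Damaj and Harrison-Trainor \cite[Theorem 3.7]{DHT} then gave a block function on $(\omega,<)$ whose spectrum is intermediate on a cone. For each even countable $\alpha\geq 6$ they also gave one whose spectrum contains the $\beta$-c.e.\ degrees for $\beta<\alpha$ but not all $\alpha$-c.e.\ degrees \cite[Theorem 4.17]{DHT}.

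These results leave open the possibility that the spectra on $(\omega,<)$ form a well-ordered hierarchy on a cone. Damaj and Harrison-Trainor conjectured that two block functions can have incomparable spectra, and asked whether there is an infinite descending chain and whether odd $\alpha$ can occur. We show that the intermediate spectra are as complicated as any analytic quasi-order, even when $\alpha$ is held fixed.

\begin{mainthm}
Let $Q$ be an analytic quasi-order on $2^\omega$ and let $\alpha>\omega$ be a countable ordinal. There is a continuous map $x\mapsto f_x$ from $2^\omega$ to block functions on $(\omega,<)$ such that
\[ x\Q y \iff \DgSp(f_x)\subseteq\DgSp(f_y)\text{ on a cone}. \]
On a cone, each $\DgSp(f_x)$ contains all $\beta$-c.e.\ degrees for $\beta<\alpha$ and omits an $\alpha$-c.e.\ degree. In particular it is intermediate.
\end{mainthm}

Taking $Q$ to be inclusion modulo finite sets gives an antichain of size continuum and infinite descending chains. This proves Conjecture 4.16 of \cite{DHT} and answers Question 4.20. The theorem also answers Question 4.18 for all infinite odd $\alpha$; we do not treat finite $\alpha$. Another consequence is that equality of spectra on a cone is not classifiable by countable structures (Corollary \ref{cor:classify}). We keep track of the bases of the cones, and so obtain a statement about unrelativized spectra too.

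\begin{compcor}
Let $\leq_P$ be a computable partial order on $\omega$. There are uniformly computable block functions $g_0,g_1,\ldots$ such that, relative to every oracle, each $\DgSp(g_n)$ is intermediate, and $\DgSp(g_m)\subseteq\DgSp(g_n)$ if and only if $m\leq_P n$.
\end{compcor}

The main difficulty is to prove inclusions. One can design a block function to code a chosen kind of approximation, but an arbitrary copy of $(\omega,<)$ may split and merge the blocks in unintended ways, and the resulting degrees also belong to the spectrum. We deal with this by a recursion. The blocks of $f_y$ are made to simulate arbitrary copies of $f_x$ for all $x\Q y$, including $x=y$. We then show that a long alternation inside any nest of simulations can be traced down to one of the approximations we chose. These are built from graphs of large girth and chromatic number, so that $x$ can still be recognized when the coding is shared among finitely many blocks.

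Section \ref{sec:blocks} turns an abstract notion of approximation into a block function. It builds on \cite{DHT}, as we indicate there. Section \ref{sec:universal} carries out the recursion and proves the theorem.

\section{Preliminaries}

\subsection{Degree spectra on a cone}

Copies of $(\omega,<)$ have domain $\omega$. For an oracle $X$, put
\[ \DgSp^X(R)=\{\deg_T(R^{\cA}\oplus X): \cA\text{ is an $X$-computable copy of }(\omega,<)\}. \]
A statement holds \emph{on a cone} if there is $Z$ such that it holds relative to every $X\geq_T Z$. Relative to $X$, classes such as the c.e.\ degrees are understood to consist of degrees above $X$. If $R\leq_T X$, every degree in $\DgSp^X(R)$ is $\Delta^0_2$ in $X$.

Given a presentation of $\beta+1$, a set is \emph{$\beta$-c.e.}\ if it has a computable approximation starting at $0$, together with a computable non-increasing counter for each input which starts at $\beta$ and drops whenever the approximation changes. On a cone the presentation does not matter \cite[Remark 4.3]{DHT}. By Cooper's theorem \cite{C}, which relativizes, some $2$-c.e.\ degree is not c.e.

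\subsection{Notation and definitions}

A function $f\colon\omega\to\omega$ is a \emph{block function} \cite{BKW} if $\omega$ can be partitioned into finite intervals that $f$ maps into themselves. Its \emph{blocks} are the intervals of the finest such partition. We describe the finite stages of a copy as follows.

\begin{definition}
An \emph{$f$-frame} is a finite linear order $A$ on a subset of $\omega$ whose size is the total size of the first $n$ blocks of $f$, for some $n\geq1$. Identifying $A$ with an initial segment of $\omega$ gives it a function $f^A$ and a division into blocks. For $e\in A$, let $A|e$ be the initial segment of $A$ ending with the block of $e$. We write $A\subseteq A'$ if $A$ is a suborder of $A'$, and $A\preceq_e A'$ if moreover $f^A$ and $f^{A'}$ agree on $A|e$.
\end{definition}

If frames $A_0\subseteq A_1\subseteq\cdots$ have union $\cA\cong(\omega,<)$, then for each $e$ the set $A_s|e$ is eventually constant, and $f^{A_s}$ converges pointwise to $f^{\cA}$.

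\begin{definition}
A \emph{system} is a countable set $\Sigma$ of \emph{states}, with a partial order $\leq$ and a reflexive relation $\preceq$ contained in $\leq$, such that
\begin{equation}\tag{$*$}\label{star}
\text{if }\rho\leq\sigma\preceq\tau,\text{ then }\rho\preceq\sigma\iff\rho\preceq\tau.
\end{equation}
An \emph{approximation} in $\Sigma$ is an array of states $(\sigma_{n,s})_{n,s\in\omega}$ such that, for each $n$, the sequence $\sigma_{n,0}\leq\sigma_{n,1}\leq\cdots$ is eventually constant, with limit $\sigma_n$. Its \emph{content} is the set $\{(n,s):\sigma_{n,s}\preceq\sigma_n\}$.
\end{definition}

Read $\sigma\leq\tau$ as saying that one may move from $\sigma$ to $\tau$, and $\sigma\preceq\tau$ as saying that the guess made at $\sigma$ looks correct at $\tau$.

A \emph{scheme} is a rooted tree $S$ of finite sequences, ordered by extension, with a colouring $c\colon S\to\omega$. It becomes a system when we let $\sigma\preceq\tau$ mean that $\sigma\leq\tau$ and $c(\sigma)=c(\tau)$. In a computable scheme, the content of a computable approximation is Turing equivalent to the function $n\mapsto c(\sigma_n)$. Indeed, $(n,s)$ is in the content just when $c(\sigma_{n,s})=c(\sigma_n)$, and for each $n$ there is such an $s$.

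\begin{example}\label{ex:ordinal}
Let $O_\beta$ be the tree of strictly decreasing sequences of ordinals below $\beta$, coloured by the parity of the length. The \emph{counter} of a node is its last entry, or $\beta$ for the empty sequence. The functions $n\mapsto c(\sigma_n)$ given by computable approximations in $O_\beta$ are exactly the characteristic functions of $\beta$-c.e.\ sets.
\end{example}

\section{From systems to block functions}\label{sec:blocks}

We attach a block function to each system. We then give a condition for a degree to lie in its spectrum, a condition for its spectrum to omit a degree, and a restriction on how its frames can alternate. Everything in this section relativizes.

\subsection{The blocks}

A \emph{history} in $\Sigma$ is a non-empty finite sequence of states $\sigma_0\leq\cdots\leq\sigma_k$, with repetitions allowed. A history of length one is a \emph{root}. We write $p\sqsubseteq q$ if $p$ is an initial segment of $q$, and $\hat p$ for the last state of $p$. A \emph{listing} of $\Sigma$ is an enumeration $p_0,p_1,\ldots$ of its histories without repetition, such that each history comes after its proper initial segments, and at least one of any two consecutive entries is a root. It is \emph{computable} if the enumeration and $\preceq$ are computable.

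Fix a listing. Going through it in order, we give each history $p$ a word $W_p$ whose letters are odd numbers $\geq3$, always using the least unused numbers.
\begin{itemize}
\item If $p$ is a root, then $W_p=(k,k+2,k+4)$ consists of three new letters.
\item If $q$ extends $p$ by one state, then $W_q$ is obtained from $W_p$ by inserting a different new letter between each two consecutive letters.
\end{itemize}
For example, $(3,5,7)$ might become $(3,9,5,11,7)$. A history \emph{owns} the letters it introduces. The letters of $W_q$ are distinct, and are exactly those owned by the histories $p\sqsubseteq q$. Since $p$ owns the second letter of $W_p$,
\begin{equation}\label{eq:second}
\text{if the second letter of $W_p$ occurs in $W_q$, then }p\sqsubseteq q.
\end{equation}
Whether a letter is first, last, or \emph{inner} is the same in all words containing it.

Let $B_p$ be a finite linear order divided into consecutive intervals, called \emph{pieces}, whose sizes are the letters of $W_p$. We define a permutation of $B_p$. Each inner piece is one cycle, and the first and last pieces together form the \emph{outer} cycle. Each cycle has an owner $r\sqsubseteq p$, namely the owner of its letters. If its elements are $a_1<\cdots<a_m$, the cycle is
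\[ a_1\mapsto a_2\mapsto\cdots\mapsto a_m\mapsto a_1 \]
when $\hat r\preceq\hat p$, and is the inverse of this otherwise. The two choices differ because $m\geq3$. The outer cycle plays a role like that of the sandwich elements in \cite[Theorem 4.17]{DHT}.

For the rest of this section, $f$ is defined by
\[ (\omega,<,f)=B_{p_0}+B_{p_1}+B_{p_2}+\cdots. \]
Its blocks are the $B_p$, since the endpoints of $B_p$ lie on one cycle. Frames inherit the division into pieces, and each block of a frame has a history. For $p\sqsubseteq q$, the \emph{canonical map} $B_p\to B_q$ is the order embedding that sends each piece onto the piece of the same size. Canonical maps preserve endpoints and are closed under composition.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}[label=(\alph*)]
\item No ordered pair occurs twice as the sizes of two consecutive pieces of $(\omega,<,f)$.
\item Every embedding of $B_p$ into $(\omega,<,f)$ is the canonical map into some $B_q$ with $p\sqsubseteq q$.
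\item For $p\sqsubseteq q$, the canonical map $B_p\to B_q$ preserves $f$ if and only if $\hat p\preceq\hat q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A pair inside a block $B_q$ includes an inner letter, and $q$ is the longest history owning one of its letters. This determines its location. A pair at the boundary of $B_{p_n}$ and $B_{p_{n+1}}$ has no inner letter, and its letters are owned by the roots $p_i\sqsubseteq p_n$ and $p_j\sqsubseteq p_{n+1}$. Here $i\leq n$ and $j\leq n+1$, with equality at least once. So $n=\max(i,j-1)$.

(b) An embedding maps each cycle onto a cycle of the same length. Outer cycles are the only ones of even length, and their length determines the root. So the first and last pieces of $B_p$ go onto those of some $B_q$. The inner pieces must then go onto inner pieces of $B_q$ of the same sizes. Now apply \eqref{eq:second}.

(c) The map preserves $f$ just when $\hat r\preceq\hat p\iff\hat r\preceq\hat q$ for all $r\sqsubseteq p$. This follows from $\hat p\preceq\hat q$ by \eqref{star}, and implies it by taking $r=p$.
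\end{proof}

Call an inclusion of frames $A\subseteq A'$ \emph{canonical at $e\in A$} if it maps each block of $A|e$ canonically into a block of $A'$. In that case $A|e$ and $A'|e$ have the same last element, so $A|e\subseteq A'|e$.

\begin{lemma}\label{lem:frames}
If $A\preceq_e A'$, then $A\subseteq A'$ is canonical at $e$. If $e\in A\subseteq A'\preceq_e A''$, then $A\preceq_e A'\iff A\preceq_e A''$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{lem:blocks}(b). In the second, either side implies that $A|e$ and $A'|e$ have the same last element. Then $A|e$ is contained in $A'|e$, where $f^{A'}$ and $f^{A''}$ agree.
\end{proof}

For later use, note that the definition of $f$ and the proofs of Lemmas \ref{lem:blocks}(b) and \ref{lem:frames} do not use \eqref{star}.

\subsection{Putting a degree into the spectrum}

The next construction pushes blocks to the right, as in \cite{BKW} and \cite[Theorem 3.6A]{DHT}.

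\begin{lemma}\label{lem:coding}
Suppose the listing is computable. Then the content of any computable approximation in $\Sigma$ has its degree in $\DgSp(f)$.
\end{lemma}

\begin{proof}
Let $(\sigma_{n,s})$ have content $D$. We build frames $A_0\subseteq A_1\subseteq\cdots$. Distinct blocks of $A_s$ will be mapped canonically into distinct blocks of $A_{s+1}$, so we may speak of one block growing through the stages. For each $n\leq s$, one block of $A_s$ is marked $n$, and its history ends in $\sigma_{n,s}$. To \emph{pad} a history is to repeat its last state some number of times. Padding moves a history as late in the listing as we wish.

\medskip
\noindent\textbf{Construction}: Let $A_0$ be a frame ending with the block of history $\langle\sigma_{0,0}\rangle$, and mark that block $0$.

At stage $s+1$, find the leftmost block of $A_s$ with a mark $n$ such that $\sigma_{n,s+1}\neq\sigma_{n,s}$. The blocks to its left keep their histories; if there is no such block, all blocks do. Treat the remaining blocks from left to right. If a block is marked $m$, append $\sigma_{m,s+1}$ to its history. Then, whether or not it is marked, pad its history until it is listed after the history assigned to the preceding block. Finally, pad $\langle\sigma_{s+1,s+1}\rangle$ to a history $q$ listed after all of these.

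Using the least unused numbers, extend $A_s$ to a frame $A_{s+1}$ ending with $B_q$, so that each old block sits canonically in the block of its assigned history. Mark the last block $s+1$. The other new blocks are never marked.

\medskip
\noindent\textbf{Verification}: New marks appear only at the right end. So only finitely many marks ever lie at or to the left of a given block. Once their states have settled, nothing is inserted in or below that block. Hence $\cA=\bigcup_s A_s$ is a computable copy of $(\omega,<)$, and every block has a final history.

By Lemma \ref{lem:blocks}(c), $f^{A_s}$ agrees with $f^{\cA}$ on each unmarked block of $A_s$, and it agrees with $f^{\cA}$ on the block marked $n$ if and only if $(n,s)\in D$. For each $n$ this holds for all large $s$, so $f^{\cA}\leq_T D$. Conversely, given $(n,s)$, use $f^{\cA}$ to find $t\geq n,s$ with $(n,t)\in D$. By \eqref{star}, $(n,s)\in D$ if and only if $\sigma_{n,s}\preceq\sigma_{n,t}$. So $D\leq_T f^{\cA}$.
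\end{proof}

\subsection{Keeping a degree out of the spectrum}

We recast the priority argument of \cite[Theorem 3.6B]{DHT} as a game, allowing more than two colours. Let $S$ be a scheme. In round $j$ of the game $\mathcal G(S,f)$, player I plays a node $\sigma_j\in S$ and player II answers with an $f$-frame $A_j$. In round $0$, I plays the root and II also chooses $e\in A_0$. We require $\sigma_0\leq\sigma_1\leq\cdots$ and $A_0\subseteq A_1\subseteq\cdots$, and II must obey two rules:
\begin{enumerate}[label=(G\arabic*)]
\item if $i<j$ and $c(\sigma_i)=c(\sigma_j)$, then $A_i\preceq_e A_j$;
\item if $c(\sigma_0)\neq c(\sigma_j)$, then $A_0\not\preceq_e A_j$.
\end{enumerate}
A strategy for I is \emph{winning} if no infinite legal play follows it.

\begin{lemma}\label{lem:game}
Suppose that $S$ and $f$ are computable and that I has a computable winning strategy in $\mathcal G(S,f)$. Then some computable approximation in $S$ has content whose degree is not in $\DgSp(f)$.
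\end{lemma}

\begin{proof}
We build an approximation with every coordinate starting at the root. Let $F_s(n)$ be the colour of coordinate $n$ at stage $s$, and $F=\lim_s F_s$. For each partial computable order $\cL$ and Turing functionals $\Phi,\Psi$ we have the requirement
\[ \cL\cong(\omega,<)\ \Longrightarrow\ \Phi^F\neq f^{\cL}\ \text{ or }\ \Psi^{f^{\cL}}\neq F. \]
Let $L_s$ be the largest frame of the form $\cL\res\{0,\ldots,m\}$ computed by stage $s$, if there is one.

\medskip
\noindent\textbf{Construction}: A requirement picks a witness $n$ larger than all numbers and uses seen so far, and runs a play of the game on coordinate $n$. In round $0$ it waits for a stage $s$ and some $e\in L_s$ such that, within $s$ steps,
\begin{itemize}
\item $\Psi^{f^{L_s}}(n)=F_s(n)$, with all oracle queries in $L_s|e$, and
\item $\Phi^{F_s}$ agrees with $f^{L_s}$ on $L_s|e$.
\end{itemize}
This fixes $e$. In round $j>0$ it waits for a stage $s$ at which $\Psi^{f^{L_s}}(n)=F_s(n)$ and $\Phi^{F_s}$ agrees with $f^{L_s}$ on $(L_s|e)\cup A_{j-1}$. When the wait in round $j$ ends, at stage $s_j$, the requirement takes $A_j=L_{s_j}$ as II's move and moves coordinate $n$ to the reply $\sigma_{j+1}$ given by the strategy.

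At stage $s$, among the first $s$ requirements, the one of highest priority that needs a witness or can end a wait acts. All lower priority requirements then lose their witnesses and start again. An abandoned coordinate never moves again.

\medskip
\noindent\textbf{Verification}: We check that II's moves are legal. Suppose $i<j$ and $c(\sigma_i)=c(\sigma_j)$. Then $F_{s_i}$ and $F_{s_j}$ differ only at witnesses picked after $s_i$, and these exceed the uses from round $i$. So for $a\in A_i|e\subseteq A_{j-1}$,
\[ f^{A_i}(a)=\Phi^{F_{s_i}}(a)=\Phi^{F_{s_j}}(a)=f^{A_j}(a). \]
This is (G1). If $A_0\preceq_e A_j$, then the $\Psi$-computation from round $0$ applies in round $j$, and so $c(\sigma_j)=c(\sigma_0)$. This is (G2).

Every play is therefore finite. By induction each requirement acts finitely often, so we have built an approximation. If a requirement failed, each of its waits would end, because $L_s|e$ stabilizes and $F_s$ and $f^{L_s}$ converge pointwise. Its last play would then be infinite. So all requirements are met and $\deg_T F\notin\DgSp(f)$.
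\end{proof}

\subsection{Long alternations}

An arbitrary inclusion of frames need not respect pieces or blocks. We show that it must respect both if it begins a long alternation. The first claim below adapts the argument about broken links in \cite[Theorem 3.7]{DHT}.

\begin{lemma}\label{lem:alternate}
Let $e\in A_0\subseteq A_1\subseteq\cdots\subseteq A_8$ be frames with $A_i\preceq_e A_{i+2}$ for $i\leq6$. Then $A_0\subseteq A_1$ is canonical at $e$.
\end{lemma}

\begin{proof}
Throughout we use that $A_i\subseteq A_{i+2}$ is canonical at $e$.

\begin{claim}\label{cl:cut}
For $i\leq4$, no piece of $A_i|e$ meets two pieces of $A_{i+1}|e$.
\end{claim}

\begin{proof}
A piece $C$ of $A_i|e$ is also a piece of $A_{i+2}$ and of $A_{i+4}$. So it is an interval in each of $A_i,\ldots,A_{i+4}$. If the claim fails for $C$, there are consecutive $a<b$ in $C$ lying in consecutive pieces $D,D'$ of $A_{i+1}|e$. Then $D,D'$ are pieces of $A_{i+3}$, and they are still consecutive there because $a,b$ are. By Lemma \ref{lem:blocks}(a), $a$ has the same number of predecessors in $A_{i+1}$ as in $A_{i+3}$, and hence the same number in $A_{i+2}$. So $a$ ends a piece of $A_{i+2}$. But $a$ and $b$ both lie in the piece $C$ of $A_{i+2}$.
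\end{proof}

Let $m_i$ be the last element of $A_i|e$, so that $m_{i+2}=m_i$. Let $m$ be the lesser of $m_0$ and $m_1$ in $A_1$. Let $\cP_i$ be the partition of $\{a\in A_i:a\leq m\}$ induced by the pieces of $A_i$. Then $\cP_i\subseteq\cP_{i+2}$. For $i\leq3$ and $C\in\cP_i$, Claim \ref{cl:cut} gives $C\subseteq C'\subseteq C''$ with $C'\in\cP_{i+1}$ and $C''\in\cP_{i+2}$. Since $C\in\cP_{i+2}$, these three sets are equal. Thus
\begin{equation}\label{eq:partitions}
\cP_0\subseteq\cP_1\subseteq\cP_2\subseteq\cP_3\subseteq\cP_4.
\end{equation}

\begin{claim}
$m_0=m_1$.
\end{claim}

\begin{proof}
Choose $j\in\{0,1\}$ with $m_j=m$. By \eqref{eq:partitions}, for $j\leq i\leq3$, each piece of $A_i$ lying strictly below $m$ is a piece of $A_{i+1}$.

Let $L$ and $R$ be the first and last pieces of the last block $I$ of $A_j|e$. In $A_{j+2}$ they are the end pieces of a block $K$, with history $r$, say. In $A_{j+1}$, the piece $L$ begins a block $J\subseteq A_{j+1}|e$ whose history $q$ has the same root as that of $I$. By \eqref{eq:partitions}, $R$ is an initial segment of a piece $C$ of $A_{j+1}$.

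The pieces of $A_{j+1}$ strictly between $L$ and $C$ are pieces of $A_{j+2}$, and so are inner pieces of $K$. None of them can end $J$, so $C\subseteq J$. There is at least one of them, since $I$ has an inner piece. Hence the second piece of $J$ is a piece of $K$, and $q\sqsubseteq r$ by \eqref{eq:second}.

Suppose $C$ were an inner piece of $J$. Then $K$ would have an inner piece $C'$ of the same size, lying strictly between $L$ and $R$. In $A_{j+3}$ the sets $L<C'<C$ would all be pieces, with $L$ and $C$ in one block. That block would have two pieces of equal size, which is impossible.

So $C$ is the last piece of $J$. As the roots agree, $|C|=|R|$, and therefore $C=R$. Thus $m$ ends a block of $A_{j+1}$. Since $e\leq m$ in this frame, $m_{j+1}\leq m$, as required.
\end{proof}

Now \eqref{eq:partitions} says that the pieces of $A_0|e$ are pieces of $A_1|e$, and that the pieces of $A_1|e$ are pieces of $A_2|e$. Let $I$ be any block of $A_0|e$, with end pieces $L$ and $R$. These are also the end pieces of a block of $A_2$. So all pieces of $A_1$ between them are inner, and $L$ and $R$ are the end pieces of a block $J$ of $A_1$. Every piece of $I$ is a piece of $J$, so by \eqref{eq:second} the inclusion $I\subseteq J$ is canonical.
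\end{proof}

\section{Universality of the intermediate spectra}\label{sec:universal}

Fix an analytic quasi-order $Q$ on $2^\omega$ and a countable ordinal $\alpha>\omega$. Choose a tree $T$ on $2\times2\times\omega$ such that
\[ x\Q y\iff\exists w\in\omega^\omega\ \forall n\ (x\res n,\,y\res n,\,w\res n)\in T. \]
Call such a $w$ a \emph{witness} for $x\Q y$. Fix an oracle $Z$ that computes $T$, a presentation of $\alpha+1$, and the map $(n,\gamma)\mapsto n+\gamma$ for $n\in\omega$ and $\gamma\leq\alpha$.

\subsection{A scheme for each real}

Erd\H{o}s \cite{E} proved that for all $k$ and $l$ there is a finite graph of chromatic number greater than $k$ with no cycle of length at most $l$. We use this in a way familiar from the construction of antichains under graph homomorphism. Going through the strings $u\in2^{<\omega}$ in length-lexicographic order, search for a finite graph $G_u$ of chromatic number greater than $|u|$ whose cycles are all longer than the number of vertices used so far. Then cycles in different $G_u$ have different lengths.

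Place these graphs on consecutive intervals of positive integers, so that the vertices of $G_u$ exceed $|u|$. The words \emph{vertex} and \emph{adjacent} will refer to their union, which is a computable graph. For $x\in2^\omega$, let $G_x=\bigcup_n G_{x\res n}$.

\begin{definition}
Let $v_0<v_1<\cdots$ be the vertices of $G_x$. The \emph{main word} of $x$ is $0\,v_0\,0\,v_1\,0\,v_2\cdots$. A \emph{side word} of $x$ is a finite word
\[ 0\,v_0\,0\,v_1\cdots0\,v_n\,0\ (a\,0\,b\,0)^a, \]
where $a\leq b$ are among $v_0,\ldots,v_n$ and are equal or adjacent. The exponent denotes repetition. The scheme $\Gamma_x$ consists of the non-empty finite initial segments of the main word and the side words, each coloured by its last letter.
\end{definition}

We need three properties of $\Gamma_x$.
\begin{enumerate}[label=(W\arabic*)]
\item A vertex $v$ occurs at most $2v+1$ times in any node.
\item Two distinct vertices that both occur more than once in a node are adjacent.
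\item The main word is the only infinite path.
\end{enumerate}
The first two can be read off from the definition. For the third, a node off the main word determines $n$ and $a$ by its first repeated vertex, and so has only finitely many extensions.

\subsection{The functions}

We define systems $\Sigma_y$ and listings $\Lambda_y=\bigcup_n\Lambda_{y\res n}$ for all $y\in2^\omega$ by a simultaneous recursion. For a finite string $u$, the list $\Lambda_u$ is finite, and it determines a finite sequence of blocks as in Section \ref{sec:blocks}. A \emph{$u$-frame} is a frame made from an initial segment of this sequence. It is also a $u'$-frame, with the same structure, for every $u'\supseteq u$. There are two kinds of states.

\begin{itemize}
\item The \emph{basic states} form the disjoint union of the scheme $\bigcup_x\Gamma_x$, the schemes $O_\beta$ for $\beta<\alpha$, and one-point schemes $\{d_i\}$ for $i\in\omega$. The system $\Sigma_y$ contains $\Gamma_y$, every $O_\beta$, and every $d_i$.
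\item A \emph{composite state} is a tuple $(u,w,e,A)$, where $u\in2^{<\omega}$, $w\in\omega^{|u|}$, $A$ is a $u$-frame, and $e\in A$. It belongs to $\Sigma_y$ if $(u,\,y\res|u|,\,w)\in T$. We put
\[ (u,w,e,A)\leq(u',w',e',A')\iff u\subseteq u',\ w\subseteq w',\ e=e',\text{ and }A\subseteq A'. \]
The relation $\preceq$ holds if in addition $A\preceq_e A'$.
\end{itemize}
Basic states are incomparable with composite states.

To carry out the recursion, code finite objects effectively by numbers. We arrange that the code of an object exceeds all numbers and lengths of sequences occurring in it, and that the code of a sequence exceeds the codes of its proper initial segments. Let $\Lambda_\varnothing$ be empty. Suppose the lists and their blocks are defined for all strings of length at most $n$. Then so are the composite states with $|u|\leq n$ and the relations between them. Whether $n$ codes a history in $\Sigma_y$ is therefore already determined, and it depends only on $y\res n$. Obtain $\Lambda_{y\res(n+1)}$ from $\Lambda_{y\res n}$ by appending the root $\langle d_n\rangle$, and then the history in $\Sigma_y$ coded by $n$, if there is one and it is not of the form $\langle d_i\rangle$.

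Each history in $\Sigma_y$ appears exactly once in $\Lambda_y$, after its proper initial segments, and no two non-roots are consecutive. Let $f_y$ be the resulting block function. Lemma \ref{lem:frames}, which did not use \eqref{star}, shows that \eqref{star} holds for composite states. So $\Sigma_y$ is a system, and all of Section \ref{sec:blocks} applies to $f_y$. The recursion is computable in $Z$. Hence $\Lambda_y$ and $f_y$ are uniformly computable in $Z\oplus y$, and $y\mapsto f_y$ is continuous.

\subsection{Inclusions}

\begin{lemma}\label{lem:inclusion}
If $w$ witnesses $x\Q y$ and $X\geq_T Z\oplus x\oplus y\oplus w$, then $\DgSp^X(f_x)\subseteq\DgSp^X(f_y)$.
\end{lemma}

\begin{proof}
We work relative to $X$. Let $\cA$ be a computable copy of $(\omega,<)$. For $s\geq1$, let $A_s$ be the largest $(x\res s)$-frame of the form $\cA\res\{0,\ldots,m\}$.

Given $e$, let $s_e$ be the first $s$ with $e\in A_s$. Call $t\geq s_e$ an \emph{$e$-stage} if $t=s_e$ or $A_t|e\neq A_{t-1}|e$. There are finitely many $e$-stages. Let $t(e,s)$ be the last $e$-stage that is at most $\max(s,s_e)$, and put
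\[ \sigma_{e,s}=(x\res t,\,w\res t,\,e,\,A_t),\qquad\text{where }t=t(e,s). \]
This is a computable approximation in $\Sigma_y$. By Lemma \ref{lem:coding} it is enough to show that its content $D$ is Turing equivalent to $f_x^{\cA}$.

Fix $e$ and $s$. Let $t=t(e,s)$ and let $t^*$ be the last $e$-stage. For $r\geq t^*$, the set $A_{t^*}|e$ is an initial segment of $A_r$, so $A_{t^*}\preceq_e A_r$. Taking $r$ large and using Lemma \ref{lem:frames}, we get
\[ (e,s)\in D\iff A_t\preceq_e A_{t^*}\iff A_t\preceq_e A_r\iff f_x^{A_t}\text{ and }f_x^{\cA}\text{ agree on }A_t|e. \]
So $D\leq_T f_x^{\cA}$. To compute $f_x^{\cA}(e)$ from $D$, find $s$ with $(e,s)\in D$ and evaluate in the frame $A_{t(e,s)}$.
\end{proof}

\subsection{Non-inclusions}

We first reduce a composite state to finitely many basic ones. If $\sigma=(u,w,e,A)$ and $a\in A|e$, let $\sigma[a]$ be the last state in the history of the block of $a$. This state belongs to $\Sigma_x$ for every $x\supseteq u$. If it is composite, its string is shorter than $u$. We can therefore define the \emph{depth} of a state by recursion: a basic state has depth $0$, and the depth of a composite $\sigma$ is one more than the largest depth of a $\sigma[a]$.

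For $\bar a=(a_1,\ldots,a_m)$, write $\sigma[\bar a]=\sigma[a_1]\cdots[a_m]$ when this is defined. Call $\bar a$ an \emph{address} of $\sigma$ if $\sigma[\bar a]$ is defined and basic. A state of depth $d$ has finitely many addresses, all of length at most $d$.

\begin{definition}
Let $\leq_0$ be $\leq$. On basic states, let every $\leq_d$ be $\leq$. For composite states $\sigma=(u,w,e,A)$ and $\tau=(u',w',e,A')$, let $\sigma\leq_{d+1}\tau$ mean that $\sigma\leq\tau$, the inclusion $A\subseteq A'$ is canonical at $e$, and $\sigma[a]\leq_d\tau[a]$ for all $a\in A|e$.
\end{definition}

These relations are transitive, because canonical maps compose. They are uniformly computable in $Z$, as are depths and sets of addresses.

\begin{lemma}\label{lem:descent}
Let $d\in\omega$ and $N=7d+1$.
\begin{enumerate}[label=(\alph*)]
\item If $\sigma\preceq\tau$, then $\sigma[\bar a]\preceq\tau[\bar a]$ whenever $\sigma[\bar a]$ is defined.
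\item If $\sigma\leq_d\tau$ and $|\bar a|\leq d$, then $\sigma[\bar a]\leq\tau[\bar a]$ whenever $\sigma[\bar a]$ is defined.
\item If $\sigma$ has depth at most $d$, $\sigma\leq_d\tau$, and $\sigma\not\preceq\tau$, then $\sigma[\bar a]$ and $\tau[\bar a]$ have different colours for some address $\bar a$ of $\sigma$.
\item If $\sigma_0\leq\sigma_1\leq\cdots\leq\sigma_N$ and $\sigma_i\preceq\sigma_{i+2}$ for all $i\leq N-2$, then $\sigma_0\leq_d\sigma_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by iterating Lemma \ref{lem:blocks}(b),(c), and part (b) by iterating the definition. Parts (c) and (d) are immediate for basic states and for $d=0$. We prove them for composite states by induction on $d\geq1$.

For (c), the inclusion of frames is canonical at $e$ but fails to preserve the function on some block of $A|e$. Take $a$ in that block. By Lemma \ref{lem:blocks}(c), $\sigma[a]\not\preceq\tau[a]$. Apply the induction hypothesis to $\sigma[a]\leq_{d-1}\tau[a]$.

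For (d), let $A_i$ be the frame of $\sigma_i$. These are all $f_x$-frames for any $x$ extending the string of $\sigma_N$. By Lemma \ref{lem:alternate}, $A_i\subseteq A_{i+1}$ is canonical at $e$ for $0\leq i\leq N-8$. So for each $a\in A_0|e$,
\[ \sigma_0[a]\leq\sigma_1[a]\leq\cdots\leq\sigma_{N-7}[a], \]
and $\sigma_i[a]\preceq\sigma_{i+2}[a]$ along this sequence by (a). Since $N-7=7(d-1)+1$, the induction hypothesis gives $\sigma_0[a]\leq_{d-1}\sigma_1[a]$.
\end{proof}

The next two proofs share some notation. In a play of $\mathcal G(S,f_y)$, we regard II's move $A_j$ as the composite state $\mu_j=(y\res n,0^n,e,A_j)$, where $n$ is least such that $A_j$ is a $(y\res n)$-frame. It does not matter whether $\mu_j\in\Sigma_y$. We have $\mu_0\leq\mu_1\leq\cdots$, and for $i\leq j$ we have $\mu_i\preceq\mu_j$ just when $A_i\preceq_e A_j$. After round $0$, player I computes the depth $d$ of $\mu_0$ and sets $N=7d+1$.

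\begin{lemma}\label{lem:noninclusion}
If $x\Q y$ fails and $X\geq_T Z\oplus x\oplus y$, then $\DgSp^X(f_x)\not\subseteq\DgSp^X(f_y)$.
\end{lemma}

\begin{proof}
Since $\Gamma_x\subseteq\Sigma_x$, Lemmas \ref{lem:coding} and \ref{lem:game} reduce the task to finding an $X$-computable winning strategy for I in $\mathcal G(\Gamma_x,f_y)$.

Let $t_1<t_2<\cdots$ be the vertices of $G_x$ that are at least $N$. Player I follows the main word. In round $2i-1$ she plays its initial segment ending in $t_i$, and in round $2i$ she appends $0$. After each round $2n$ she checks two conditions, in order.
\begin{enumerate}[label=(\roman*)]
\item For some $i$ with $1\leq i\leq n$, it is not the case that $\mu_{2i-2}\leq_d\mu_{2i-1}\leq_d\mu_{2i}$. She then sets $a=b=t_i$.
\item For some $i<j\leq n$ with $t_i$ adjacent to $t_j$, and some address $\bar a$ of $\mu_0$, the states $\mu_{2i-1}[\bar a]$ and $\mu_{2j-1}[\bar a]$ are words ending in distinct non-adjacent vertices. She then sets $a=t_i$ and $b=t_j$.
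\end{enumerate}
As soon as one of them holds, she leaves the main word and plays $(a\,0\,b\,0)^a$, one letter in each of the next $4a$ rounds. This strategy is $X$-computable.

\begin{claim}
If I leaves the main word, then II cannot answer all of these $4a$ moves.
\end{claim}

\begin{proof}
Suppose he does. In case (i), the colours in rounds
\[ 2i-2,\ 2i-1,\ 2i,\ 2n+1,\ 2n+2,\ \ldots,\ 2n+4a \]
alternate between $0$ and $a$, and there are at least $N+2$ of these rounds. By (G1) and two applications of Lemma \ref{lem:descent}(d), $\mu_{2i-2}\leq_d\mu_{2i-1}\leq_d\mu_{2i}$. This contradicts (i).

In case (ii), condition (i) failed, so $\mu_0\leq_d\cdots\leq_d\mu_{2n}$. For each $l\in\{2n,2n+1,2n+2\}$, the colours alternate in rounds
\[ l,\ l+1,\ l+4,\ l+5,\ \ldots,\ l+4(a-1),\ l+4(a-1)+1. \]
There are $2a\geq N+1$ of these rounds, so $\mu_l\leq_d\mu_{l+1}$. Lemma \ref{lem:descent}(b) now gives
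\[ \mu_{2i-1}[\bar a]\leq\mu_{2j-1}[\bar a]\leq\mu_{2n+1}[\bar a]\leq\mu_{2n+3}[\bar a]. \]
By (G1) and Lemma \ref{lem:descent}(a), these four words end in $v,v',v,v'$, where $v$ and $v'$ are the distinct non-adjacent vertices from (ii). This contradicts (W2).
\end{proof}

So in an infinite play neither condition ever holds. Suppose there is such a play; we will deduce that $x\Q y$.

We have $\mu_0\leq_d\mu_1\leq_d\cdots$. By (G2) and Lemma \ref{lem:descent}(c), we can assign to each $t_i$ an address $\bar a$ of $\mu_0$ such that $\mu_{2i-1}[\bar a]$ and $\mu_0[\bar a]$ have different colours. Let $k$ be the number of addresses of $\mu_0$. For large $n$, all vertices of $G_{x\res n}$ are among the $t_i$, and its chromatic number exceeds $2k$. Since forests are $2$-colourable, $G_{x\res n}$ then has a cycle whose vertices are all assigned the same address. Fix an address $\bar a=(a_1,\ldots,a_m)$ for which this happens for infinitely many $n$, and let $H$ be the set of vertices assigned $\bar a$.

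Put $\tau_i=\mu_i[\bar a]$. These basic states form a chain. Their colour is the same for all even $i$, by (G1) and Lemma \ref{lem:descent}(a), and $\tau_{2i-1}$ has a different colour whenever $t_i\in H$. As $H$ is infinite, the chain is not eventually constant. It therefore cannot lie in an $O_\beta$ or a one-point scheme, and so it consists of words.

\begin{claim}
There is $z\Q y$ such that every $\tau_i$ lies in $\Gamma_z$.
\end{claim}

\begin{proof}
For $l=1,\ldots,m$ we find $z_l\Q y$ such that all the states $\mu_i[a_1,\ldots,a_l]$ lie in $\Sigma_{z_l}$. Take $z_1=y$. Given $z_l$ with $l<m$, these states form a chain of composite states $(u_i,w_i,e',A'_i)$. If the frames $A_i'$ were eventually constant, then the states $\mu_i[a_1,\ldots,a_{l+1}]$ would be too, and hence so would the $\tau_i$. So the sizes of the $A'_i$ are unbounded, and therefore $|u_i|\to\infty$. Let $z_{l+1}=\bigcup_i u_i$. By the definition of $\Sigma_{z_l}$, the sequence $\bigcup_i w_i$ witnesses $z_{l+1}\Q z_l$. Thus $z_{l+1}\Q y$ by transitivity, and each $\mu_i[a_1,\ldots,a_{l+1}]$ lies in $\Sigma_{z_{l+1}}$. Finally take $z=z_m$.
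\end{proof}

By (W3), the $\tau_i$ are initial segments of the main word of $z$, of unbounded length. Only $0$ repeats in that word, so $\tau_i$ has colour $0$ for even $i$. Hence $t_i\mapsto c(\tau_{2i-1})$ maps $H$ into the vertices of $G_z$. This map is injective, since any two of these nodes have a node of colour $0$ between them. It preserves adjacency, since (ii) never holds.

So for infinitely many $n$, the graph $G_z$ has a cycle of the same length as a cycle of $G_{x\res n}$. That length occurs in no other $G_u$, so $z\res n=x\res n$. Hence $x=z\Q y$, contrary to assumption.
\end{proof}

The same analysis locates the spectra in the Ershov hierarchy. As in \cite[Theorem 4.9]{DHT}, we use a bound on the opponent's remaining moves as our own counter.

\begin{lemma}\label{lem:level}
If $X\geq_T Z\oplus y$, then relative to $X$ the spectrum of $f_y$ contains all $\beta$-c.e.\ degrees for $\beta<\alpha$ and omits an $\alpha$-c.e.\ degree.
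\end{lemma}

\begin{proof}
The first part follows from Lemma \ref{lem:coding} and Example \ref{ex:ordinal}, since $O_\beta\subseteq\Sigma_y$. For the second, by Lemma \ref{lem:game} we need an $X$-computable winning strategy for I in $\mathcal G(O_\alpha,f_y)$. After round $j$, player I will append an ordinal $r_j$ to her node. The colours then alternate, so $\mu_i\preceq\mu_{i+2}$ and $\mu_0\not\preceq\mu_1$. It suffices to arrange that $\alpha>r_0>r_1>\cdots$ for as long as II moves legally.

As long as $\mu_0\leq_d\cdots\leq_d\mu_j$, she plays $r_j=N+\gamma_j$, with $\gamma_j$ defined as follows. Let $\gamma_0$ be the maximum of $\omega$ and the counters of those $\mu_0[\bar a]$ that lie in some $O_\beta$. Then $r_0=\gamma_0<\alpha$. After round $1$, use Lemma \ref{lem:descent}(c) to fix an address $\bar a$ at which $\mu_0$ and $\mu_1$ have different colours. By Lemma \ref{lem:descent}(a),(b), the states $\mu_0[\bar a]\leq\cdots\leq\mu_j[\bar a]$ alternate between these two colours. For $j\geq 1$ there are two cases.
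\begin{itemize}
\item If these states lie in some $O_\beta$, let $\gamma_j$ be the counter of $\mu_j[\bar a]$.
\item Otherwise they are words, and the larger of the two colours is a vertex $v$. By (W1), $j\leq4v+2$. Let $\gamma_j=4v+2-j$.
\end{itemize}
In both cases the $\gamma_j$ strictly decrease. So the $r_j$ strictly decrease, and they are all at least $N$.

If instead there is a least $i<j$ with $\mu_i\not\leq_d\mu_{i+1}$, then $j-i<N$ by Lemma \ref{lem:descent}(d). She plays $r_j=N-(j-i)$, which continues the descent.
\end{proof}

\subsection{The main theorem and its consequences}

\begin{theorem}\label{thm:main}
Let $Q$ be an analytic quasi-order on $2^\omega$ and let $\alpha>\omega$ be a countable ordinal. There is a continuous map $x\mapsto f_x$ from $2^\omega$ to block functions on $(\omega,<)$ such that
\[ x\Q y \iff \DgSp(f_x)\subseteq\DgSp(f_y)\text{ on a cone}. \]
On a cone, each $\DgSp(f_x)$ contains all $\beta$-c.e.\ degrees for $\beta<\alpha$ and omits an $\alpha$-c.e.\ degree. In particular it is intermediate.
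\end{theorem}

\begin{proof}
The equivalence follows from Lemmas \ref{lem:inclusion} and \ref{lem:noninclusion}, since any two cones meet. The next statement is Lemma \ref{lem:level}. The spectrum is intermediate because it contains the $2$-c.e.\ degrees, not all of which are c.e., and the degree it omits is $\Delta^0_2$.
\end{proof}

\begin{corollary}
The partial order $\mathcal P(\omega)/\mathrm{fin}$ embeds into the intermediate degree spectra on a cone of block functions. So does every partial order of size at most $\aleph_1$. There are exactly $2^{\aleph_0}$ such spectra, and they include an antichain of that size.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to inclusion modulo finite sets, which is Borel. By Parovi\v{c}enko's theorem \cite{P}, every Boolean algebra of size at most $\aleph_1$ embeds into $\mathcal P(\omega)/\mathrm{fin}$, and hence so does every partial order of that size. An almost disjoint family of size $2^{\aleph_0}$ gives the antichain. There are only $2^{\aleph_0}$ block functions.
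\end{proof}

\begin{corollary}\label{cor:classify}
Every analytic equivalence relation on $2^\omega$ reduces continuously to the relation of having the same degree spectrum on a cone, on block functions. This relation is not Borel reducible to the orbit relation of any Borel action of a Polish group. In particular it is not Borel reducible to isomorphism of countable structures.
\end{corollary}

\begin{proof}
An equivalence relation is a quasi-order, which gives the first statement. Collapsing an analytic non-Borel set to one class gives an analytic equivalence relation with a non-Borel class. On the other hand, orbits of Borel actions of Polish groups on standard Borel spaces are Borel \cite[Theorem 15.14]{K}.
\end{proof}

\begin{corollary}\label{cor:computable}
Let $\leq_P$ be a computable partial order on $\omega$. There are uniformly computable block functions $g_0,g_1,\ldots$ such that, relative to every oracle, each $\DgSp(g_n)$ is intermediate, and $\DgSp(g_m)\subseteq\DgSp(g_n)$ if and only if $m\leq_P n$.
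\end{corollary}

\begin{proof}
Let $x_n=0^n1^\omega$. Put $x\Q y$ if $x=y$, or if $x=x_m$ and $y=x_n$ with $m\leq_P n$. This quasi-order is given by a computable tree $T$ whose witnesses are constant sequences, with value $0$ in the first case and $1+\langle m,n\rangle$ in the second. Take $\alpha=\omega+1$, so that $Z$ can be computable, and let $g_n=f_{x_n}$. Lemmas \ref{lem:inclusion}, \ref{lem:noninclusion}, and \ref{lem:level} then apply to every $X$.
\end{proof}

Two problems remain. Each level of simulation may allow finitely many extra changes, and our proof absorbs them using $N+\gamma=\gamma$ for infinite $\gamma<\alpha$. This is not available at the lowest levels.

\begin{question}
For which $\alpha\leq\omega$ does Theorem \ref{thm:main} hold?
\end{question}

Our inclusions rely on a witness that can be revealed a finite amount at a time, which is why $Q$ had to be analytic.

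\begin{question}
Is every coanalytic quasi-order Borel reducible to inclusion of degree spectra on a cone of relations on $(\omega,<)$?
\end{question}

\end{document}
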